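\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\Or{\mathcal{O}}
\newcommand\D{\mathcal{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\ka{\mathfrak{k}}
\newcommand\el{\mathfrak{l}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\q{\mathfrak{q}}
\newcommand\z{\mathfrak{z}}
\newcommand\ee{\mathfrak{e}}
\newcommand\w{\mathfrak{w}}
\newcommand\A{\mathfrak{a}}
\newcommand\bb{\mathfrak{b}}
\newcommand\uu{\mathfrak{u}}
\newcommand\su{\mathfrak{su}}
\newcommand\Ad{{\rm Ad}}
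\newcommand\ad{{\rm ad}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\U{{\rm U}}
\newcommand\Spin{{\rm Spin}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{Polar foliations on normal homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify singular Riemannian foliations with sections on simply connected compact normal homogeneous
spaces, up to their factors of codimension one. Every such foliation is the preimage, under a homogeneous
fibration, of a product of foliations by points, foliations of codimension one, orbit foliations of Hermann
actions and polar foliations of rank one symmetric spaces. In particular, if the transitive group is simple,
then non-trivial foliations with non-flat sections exist only on spheres and projective spaces. The leaves
are not assumed to be orbits.
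\end{abstract}

\maketitle

\section{Introduction and main results}

A singular Riemannian foliation of a complete Riemannian manifold is called {\em polar} if every point lies
on a {\em section}, that is, on a complete connected immersed submanifold which meets all leaves, is
orthogonal to them, and whose dimension is the codimension of the foliation. The foliation is {\em
hyperpolar} if the sections are flat. We determine the polar foliations of all simply connected compact
normal homogeneous spaces, up to factors of codimension one, and find that the non-trivial ones come from
symmetric spaces.

The orbits of a polar action form a polar foliation, and so do the parallel and focal manifolds of an
isoparametric submanifold in a sphere. The basic hyperpolar examples are the {\em Hermann actions}, i.e.\ the
actions on a symmetric space $G/K$ of compact type of connected subgroups whose Lie algebra is the fixed point
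set of an involution of~$\g$. Non-flat sections are abundant on symmetric spaces of rank one, see \cite{dadok},
\cite{pth} for actions and \cite{th}, \cite{dv}, \cite{dg}, \cite{dmr} for foliations.

In higher rank the situation is rigid. Kollross~\cite{k02}, \cite{k17} proved that indecomposable hyperpolar
actions of cohomogeneity at least two on symmetric spaces of compact type have the same orbits as Hermann
actions, and Christ~\cite{christ} showed that the corresponding foliations are always homogeneous. In
\cite{k07}, Kollross showed that non-trivial polar actions on the compact symmetric spaces of higher rank with
simple isometry group are hyperpolar, and he conjectured the same for inhomogeneous submanifolds. The result
for actions was extended to all irreducible spaces by Kollross and Lytchak~\cite{kl}. The statement for
foliations was proved by Lytchak~\cite{lytchak} in codimension at least three, and recently by
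Wiesendorf~\cite{wiesendorf} in codimension two.

This raises the question whether larger classes of homogeneous spaces carry new examples. Actions with a fixed
point were studied in \cite{hptt}, \cite{kp} and \cite{ddk}, where they lead back to symmetric spaces. On the
other hand, Mucha~\cite{mucha} obtained polar actions on non-symmetric spaces by lifting actions from
symmetric spaces to homogeneous bundles over them.

We answer the question for polar foliations of normal homogeneous spaces. These are the quotients $G/L$ of a
connected compact Lie group~$G$, with the metric induced by a biinvariant metric. They include the compact
symmetric spaces, the strongly isotropy irreducible compact spaces, and all flag manifolds and Stiefel manifolds
with their standard metrics. Our first result extends the theorem of \cite{k07} to this setting.

\begin{maintheorem}\label{ThmSimple}
Let $G$ be a connected compact simple Lie group and let $M=G/L$ be simply connected and normal homogeneous.
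Let $\F$ be a polar foliation of $M$ other than the foliation by points. Then $\F$ is hyperpolar, unless $M$ is
a symmetric space of rank one or $G/L$ is one of
$$
\SU(n+1)/\SU(n),\quad \Sp(n+1)/\Sp(n),\quad \Sp(n+1)/(\Sp(n)\times\U(1)),\qquad n\ge2.
$$
The spaces in these three series do carry singular polar foliations with non-flat sections.
\end{maintheorem}

It follows from a structure theorem which holds for all compact groups.

\begin{maintheorem}\label{ThmStructure}
Let $\F$ be a polar foliation of a simply connected compact normal homogeneous space $M=G/L$. Then there is a
closed connected subgroup $K\supseteq L$ of $G$ such that the normal homogeneous space $G/K$ is a Riemannian
product $M_1\times\ldots\times M_s$ and $\F$ is the preimage under $G/L\to G/K$ of a product of polar foliations
$\F_i$ of the $M_i$. For each $i$, one of the following holds.
\begin{enumerate}
\item[(i)] $\F_i$ is the foliation by points.
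\item[(ii)] $\F_i$ has codimension one.
\item[(iii)] $M_i$ is a symmetric space and $\F_i$ consists of the orbits of a Hermann action.
\item[(iv)] $M_i$ is a symmetric space of rank one and the sections of $\F_i$ have constant positive curvature.
\end{enumerate}
\end{maintheorem}

Conversely, Proposition~\ref{Lifting} decides which foliations of $G/K$ have a polar preimage. If $M$ admits no
homogeneous fibration, we obtain a characterization of symmetric spaces.

\begin{maincorollary}\label{CorMaximal}
Let $M=G/L$ be a simply connected compact normal homogeneous space such that $L$ is a maximal connected subgroup
of $G$, for instance a strongly isotropy irreducible space. Assume $M$ has a polar foliation of codimension at
least two other than the foliation by points. Then $M$ is a symmetric space. Moreover, $M$ has rank one or the
leaves are the orbits of a Hermann action.
\end{maincorollary}

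The assumption on the codimension cannot be dropped, see Example~\ref{Examples}. We do not classify the factors
of codimension one, and we do not treat invariant metrics which are not normal.

The known proofs for symmetric spaces use tools which are not available here: a descent through subgroups of the
isometry group in \cite{k07}, Tits buildings together with the structure theory of symmetric spaces in
\cite{lytchak}, and the parallelism of the curvature tensor in \cite{wiesendorf}. Our proof rests instead on an
explicit formula for the metric along a spherical section, which we obtain by continuing Jacobi fields to complex
times. It treats all codimensions at once and reduces the problem to a fact about collinear roots. In
particular, it gives a short new proof of the hyperpolarity theorems quoted above. The classification of
hyperpolar actions is used only for case~(iii).

The article is organized as follows. Section~\ref{SecPrelim} contains the background and the examples. In
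Section~\ref{SecSections} we split a section into a flat factor, round spheres and a factor without walls. In
Section~\ref{SecJacobi} we prove a partial fraction expansion for Jacobi fields. It is applied in
Section~\ref{SecSpherical}, the main part of the paper, where we show that spherical sections force a fibration
over a symmetric space of rank one. Flat sections are treated in Section~\ref{SecFlat}, and the proofs of the
main results are completed in Section~\ref{SecProofs}.

\section{Preliminaries and examples}\label{SecPrelim}

\subsection{Polar foliations}

Let $\F$ be a polar foliation of a simply connected compact Riemannian manifold~$M$. Leaves are connected by
definition. We write $\nu_x$ for the normal space at $x$ of the leaf through $x$ and call its elements {\em
horizontal}. Sections are totally geodesic, and $\Sigma$ denotes the universal cover of a section. We use the
following standard facts, see \cite{alex}, \cite{at}, \cite{toeben} and Section~2 of \cite{lytchak}.

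\begin{enumerate}
\item[(F1)] The leaves are closed and the leaf space is $\Sigma/W$, where $W$ is a discrete group generated by
reflections in totally geodesic hypersurfaces, the {\em walls}. The points on the walls are those which
correspond to singular leaves. We write $\rho\colon M\to\Sigma/W$ for the projection.

\item[(F2)] Let $Q$ be a regular leaf. Parallel transport in its normal bundle defines a smooth map $Q\times
\Sigma\to M$, $(q,x)\mapsto\iota_q(x)$, such that each $\iota_q$ is a section through $q$. Every horizontal
vector is tangent to some $\iota_q$. For fixed $x$, the map $q\mapsto\iota_q(x)$ is a submersion onto the leaf
corresponding to $x$, and a diffeomorphism if $x$ lies on no wall.

\item[(F3)] Let $x\in\Sigma$ lie on exactly one wall $F$, with unit normal $n$. The sections $\iota_p$ with
$\iota_p(x)=\iota_q(x)$ agree on $F$. The map $p\mapsto d\iota_p(n)$ is a diffeomorphism from the set of these
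$p$ onto the unit sphere in the orthogonal complement of $d\iota_q(T_xF)$ in $\nu_{\iota_q(x)}$.

\item[(F4)] If $\Sigma=\Sigma_1\times\Sigma_2$ and $W=W_1\times W_2$ accordingly, then the fibers of $M\to
\Sigma_1/W_1$ form a polar foliation with section $\Sigma_1$. A singular Riemannian foliation is polar if and
only if its horizontal distribution is integrable on the regular part.
\end{enumerate}

By (F2), each $\zeta\in T_qQ$ defines a vector field $x\mapsto\zeta(x)$ along the section $\iota_q$ and
orthogonal to it, namely the derivative of $\iota$ in the direction $\zeta$. We call it a {\em holonomy field}.
Its restriction to any geodesic of $\Sigma$ is a Jacobi field. For $x$ on no wall, let $P(x)$ be the inner product
$\la\zeta_1(x),\zeta_2(x)\ra$ on $T_qQ$. We regard the dual inner product $P(x)^{-1}$ as an element of the
symmetric square $S^2T_qQ$.

For a wall $F$, let $E_F\subseteq T_qQ$ consist of the holonomy fields which vanish on $F$. By (F3), it contains
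every holonomy field vanishing at a point which lies on $F$ and on no other wall. For each of the sections in
(F3), the field $d\iota_p(n)$ is parallel along $F$. Hence $\nabla_n\zeta$ is parallel along $F$ for $\zeta\in
E_F$, and $|\nabla_n\zeta|^2$ defines an inner product on $E_F$ which does not depend on the point of $F$. Let
$\Pi_F\in S^2E_F$ be its dual.

We call a geodesic of $\Sigma$, or its image in a section, {\em generic} if it is not contained in a wall and
meets no intersection of two walls. Generic geodesics are dense.

\subsection{Normal homogeneous spaces}

From now on, $G$ is a connected compact Lie group with an invariant inner product $\la\cdot,\cdot\ra$ on $\g$,
and $M=G/L$ is simply connected and carries the normal metric. Thus $L$ is connected. We write $o=eL$, and $\g_x$
for the isotropy algebra of $x\in M$. Elements $\xi\in\g$ are regarded as Killing fields, with value $\xi_x$ at
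$x$, and we identify $T_xM$ with $\g_x^\perp\subseteq\g$. The geodesics are the curves $\gamma(t)=\exp(tX)\cdot
x$ with $X\in\g_x^\perp$, and $\gamma'(t)=X$ for all $t$. The sectional curvature is nonnegative, and a plane
spanned by $X,Y\in T_xM$ has zero curvature if and only if $[X,Y]=0$.

For $X\in\g$ we write $\z(X)$ for the centralizer of $X$ and put
$$
\z'(X)=\z(X)\cap X^\perp .
$$
This is an ideal of $\z(X)$. Let $Z'(X)\subseteq G$ be the connected subgroup with Lie algebra $\z'(X)$.

The Jacobi fields along $\gamma$ form a symplectic vector space with $\omega(J_1,J_2)=\la J_1',J_2\ra-\la
J_1,J_2'\ra$. If $J$ is the variation field of geodesics $\gamma_r$ with velocities $X_r\in\g$, we put $\delta
J=\frac{d}{dr}|_{r=0}X_r$. Differentiating $\la X_r,\xi\ra=\la\gamma_r',\xi_{\gamma_r}\ra$ gives
\begin{equation}\label{Delta}
\omega(J,\xi)=\la\delta J,\xi\ra\quad\mbox{for all }\xi\in\g .
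\end{equation}
In particular, $\delta J=J'(t)$ if $J(t)=0$. For a Killing field we have $\delta\xi=[\xi,X]$.

\subsection{Reduction and lifting}

Let $\F$ be a polar foliation of $M$. Define $K(\F)$ to be the identity component of the closed subgroup
$$
\{k\in G\mid \rho(gk\cdot o)=\rho(g\cdot o)\mbox{ for all }g\in G\},
$$
which contains $L$. Its Lie algebra consists of the left invariant vector fields which are tangent to the
preimages of the leaves in $G$. Hence it is the orthogonal complement of the span of the spaces
$\Ad(g^{-1})\nu_{g\cdot o}$, $g\in G$. We call $\F$ {\em reduced} if $K(\F)=L$.

The leaves of $\F$ are unions of fibers of the Riemannian submersion $M\to G/K(\F)$. So they project to the
leaves of a singular Riemannian foliation of $G/K(\F)$, and sections project to sections. This foliation is
polar and reduced, it has the same leaf space $\Sigma/W$, and $\F$ is its preimage.

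In the opposite direction we have the following criterion, cf.~\cite{mucha}.

\begin{proposition}\label{Lifting}
Let $K\supseteq L$ be a closed connected subgroup of $G$ and let $\F'$ be a polar foliation of $G/K$. The
preimage of $\F'$ in $G/L$ is polar if and only if the following holds whenever $gK$ is a regular point and
$X,Y\in\Ad(g^{-1})\nu_{gK}$: the $\ka$-component of $[X,Y]$ lies in the largest ideal of $\ka$ contained in
$\el$.
\end{proposition}

\begin{proof}
By (F4), the preimage is polar if and only if the O'Neill tensor of $G/L\to G/K$ vanishes on all horizontal
lifts of $\nu_{gK}$. At the point $gL$, this tensor is given up to a factor by the component of $[X,Y]$ in
$\ka\cap\el^\perp$. Replacing $g$ by $gk$ with $k\in K$, we see that the condition says that the
$\ka$-component of $[X,Y]$ lies in $\bigcap_{k\in K}\Ad(k)\el$.
\end{proof}

\begin{example}\label{Examples}
(a) For a hyperpolar foliation the brackets in Proposition~\ref{Lifting} vanish. So every hyperpolar foliation
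of $G/K$ lifts to $G/L$.

(b) The maximal torus of $\SU(n+1)$ acts polarly on $\C{\rm P}^n$, and $\Sp(1)^{n+1}$ acts polarly on
$\mathbb{H}{\rm P}^n$. In both cases $\R{\rm P}^n$ is a section, and the brackets lie in $\mathfrak{so}(n)$, which
is contained in $\su(n)$ and in $\mathfrak{sp}(n)$, respectively. Thus the three series in
Theorem~\ref{ThmSimple} carry singular polar foliations with non-flat sections.

(c) The group $\Sp(n)\cdot\Sp(1)$ acts with cohomogeneity one on the Grassmannian of oriented planes in
$\R^{4n}$, see \cite{k02}. Hence $\SO(4n-2)\times\SO(2)$ acts with cohomogeneity one on
$\SO(4n)/\Sp(n)\cdot\Sp(1)$, which is strongly isotropy irreducible and not symmetric for $n\ge3$.
\end{example}

\section{Sections and Weyl groups}\label{SecSections}

The next lemma also follows from Nikolayevsky's description \cite{nik} of totally geodesic hypersurfaces in
homogeneous spaces. In the presence of a reflection there is a short proof.

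\begin{lemma}\label{Reflection}
A compact simply connected homogeneous Riemannian manifold $S$ which is de Rham irreducible and admits a
reflection in a hypersurface is a round sphere.
\end{lemma}

\begin{proof}
Let $\bb$ be the Lie algebra of Killing fields, with an inner product invariant under all isometries, and let
$\bb=\bb^+\oplus\bb^-$ be its decomposition under the reflection. Then $\bb_1=\bb^-+[\bb^-,\bb^-]$ is an ideal,
and its orthogonal complement $\bb_2$ is an ideal contained in $\bb^+$.

Let $x$ be a point of the hypersurface and let $n$ be a unit normal at $x$. The values of $\bb^-$ at $x$ span
$\R n$. So the elements of $\bb^-$ vanishing at $x$ form a hyperplane $\bb^-_x$. They act on $T_xS$ as $n\wedge
u$, where $u$ runs through a subspace $V\subseteq n^\perp$. Since $[\bb^-,\bb^-]=[\bb^-_x,\bb^-]$, the values
of $\bb_1$ at $x$ span $\R n\oplus V$. The values of $\bb_2$ at $x$ are orthogonal to $n$ and form a subspace
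invariant under $\bb_x^-$. Hence they are orthogonal to $V$ as well.

By homogeneity, the orbits of the commuting algebras $\bb_1$ and $\bb_2$ are orthogonal and complementary
everywhere. Koszul's formula shows that both are totally geodesic, so $S$ splits accordingly. By irreducibility,
$\R n\oplus V=T_xS$. Thus the isotropy algebra is $\mathfrak{so}(T_xS)$, and $S$ has constant curvature.
\end{proof}

\begin{proposition}\label{SectionSplits}
Let $\F$ be a polar foliation of $M$. Then
$$
\Sigma=\Sigma_0\times\Sigma_1\times\ldots\times\Sigma_r\times N,\qquad W=W_0\times W_1\times\ldots\times W_r,
$$
where $W_i$ acts only on $\Sigma_i$, the factor $\Sigma_0$ is a Euclidean space on which $W_0$ acts cocompactly,
and $\Sigma_1,\ldots,\Sigma_r$ are round spheres of dimension at least two with $W_i\neq\{e\}$.
\end{proposition}

\begin{proof}
Since sections are totally geodesic, the tangential parts of the Killing fields of $M$ are Killing fields of
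$\Sigma$. They span every tangent space, so $\Sigma$ is homogeneous. It has nonnegative curvature, hence it is
the product of a Euclidean space and a compact manifold by the Cheeger--Gromoll splitting theorem. Each
reflection acts non-trivially on only one de Rham factor. Now apply Lemma~\ref{Reflection}, and let $N$ be the
product of those compact factors on which $W$ acts trivially. The action on $\Sigma_0$ is cocompact since
$\Sigma/W$ is compact.
\end{proof}

\section{Jacobi fields on normal homogeneous spaces}\label{SecJacobi}

Let $\Lambda$ be a Lagrangian space of Jacobi fields along a geodesic $\gamma(t)=\exp(tX)\cdot x$. Its {\em focal
times} are the numbers $t_j$ for which $\Lambda_j=\{J\in\Lambda\mid J(t_j)=0\}$ is non-zero, and $\dim\Lambda_j$
is their multiplicity. Let $\Pi_j\in S^2\Lambda_j$ be dual to the inner product $\la J_1'(t_j),J_2'(t_j)\ra$ on
$\Lambda_j$. For all other times, let $P(t)$ be the inner product $\la J_1(t),J_2(t)\ra$ on $\Lambda$. The
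vectors $J'(t_j)$ with $J\in\Lambda_j$ span the orthogonal complement of $\{J(t_j)\mid J\in\Lambda\}$. It follows
that
\begin{equation}\label{Residue}
\lim_{t\to t_j}(t-t_j)^2P(t)^{-1}=\Pi_j .
\end{equation}

\begin{lemma}\label{PartialFractions}
Assume that $0$ is not a focal time, and that the focal times, counted with multiplicity, form a finite union of
arithmetic progressions $a+b\Z$. Then the Killing fields in $\z(X)$ restrict to elements of $\Lambda$, and
\begin{equation}\label{PF}
P(t)^{-1}=\sum_i\xi_i\otimes\xi_i+\sum_j\frac{\Pi_j}{(t-t_j)^2},
\end{equation}
where $(\xi_i)$ is an orthonormal basis of $\z(X)$.
\end{lemma}

\begin{proof}
Assume first that $M=G$ and $x=e$. In a parallel frame, the Jacobi equation is $J''+C^2J=0$, where $C\ge0$ is
the constant operator with $C^2=-\frac14(\ad X)^2$. Its constant solutions are the Killing fields in $\ker
C=\z(X)$. There is a symmetric operator $S$ such that $\Lambda$ consists of the fields $\Phi(t)u$, $u\in\g$, where
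$$
\Phi(t)=\cos tC+\Psi(t)S,\qquad \Psi(t)=\frac{\sin tC}{C}.
$$
We continue these functions to complex times $z$ and put
$$
m(z)=\Phi(z)^{-1}\Psi(z)=(C\cot zC+S)^{-1}.
$$
On $\ker C$, the operator $C\cot zC$ is to be read as $1/z$. The Wronskian identities $\Phi^T\Phi'=\Phi'^T\Phi$
and $\Phi^T\Psi'-\Phi'^T\Psi=1$ give $m'(t)=(\Phi^T\Phi)^{-1}=P(t)^{-1}$. For ${\rm Im}\,z>0$, the imaginary
part of $C\cot zC$ is negative definite. Hence $\Phi(z)$ is invertible for non-real $z$, and $m$ has positive
definite imaginary part in the upper half plane.

Let $V=\ker S\cap\ker C$. The operator $m(iy)^{-1}=S-iC\coth yC$ preserves $V$ and $V^\perp$, and on $V$ it
equals $1/(iy)$. On $V^\perp$ it converges to $S-iC$ as $y\to\infty$. This limit is invertible on $V^\perp$,
since $(S-iC)u=0$ implies $\la Cu,\bar u\ra=0$, hence $Cu=0$ and $Su=0$. Therefore
\begin{equation}\label{Growth}
|\det\Phi(iy)|\sim c\,y^{\dim\ker C-\dim V}e^{y\,{\rm tr}\,C}\qquad(y\to\infty)
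\end{equation}
with $c>0$, and $m(iy)/(iy)$ converges to the orthogonal projection onto $V$.

The entire function $\det\Phi$ is of exponential type and real on $\R$. Its zeros are the focal times, with
their multiplicities. By Hadamard's factorization theorem and our assumption, it is a constant multiple of
$e^{az}\prod_l\sin(b_lz+c_l)$ with real $a$, $b_l$, $c_l$. Along the imaginary axis, the modulus of such a
function is asymptotic to an exponential function, without a power of $y$. So \eqref{Growth} shows that $V=\ker
C$, which means $\z(X)\subseteq\Lambda$.

Let $f$ be a meromorphic function on $\C$ which is real on $\R$ and maps the upper half plane to itself. By the
classical theorem of Chebotarev (\cite{levin}, Ch.~VII, \S~1), it satisfies $f'(z)=R+\sum_jr_j(z-t_j)^{-2}$,
where the $t_j$ are the poles and $R=\lim_{y\to\infty} f(iy)/(iy)$. Applying this to the functions $\la
m(z)u,u\ra$ and using \eqref{Residue}, we obtain \eqref{PF}.

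In the general case, consider the Riemannian submersion $G\to M$, $g\mapsto g\cdot x$. Let $\tilde\Lambda$ be the
space of those variation fields of $\exp(tX)$ through horizontal geodesics which project into $\Lambda$. It is
Lagrangian, and the projection $\tilde\Lambda\to\Lambda$ is onto. The kernel consists of the left invariant
fields given by $\g_x$, whose values span the vertical space at each time. Hence $\tilde\Lambda$ and $\Lambda$
have the same focal times and multiplicities, and $P(t)^{-1}$ is the image of $\tilde P(t)^{-1}$ under the
projection. The Killing field $\xi$ of $G$ projects to the Killing field $\xi$ of $M$. So the assertion follows
from the first case and \eqref{Residue}.
\end{proof}

The positivity of ${\rm Im}\,m$ is familiar from the theory of adapted complex structures of Lempert and
Sz\H{o}ke \cite{ls}, \cite{szoke}. For polar foliations of symmetric spaces with spherical sections, the first
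assertion of the lemma corresponds to Lemma~4.2 of \cite{lr}. Focal times are used in a related way in
\cite{lmr} to control the mean curvature of the leaves.

We will apply the lemma as follows. Let $\F$ be a polar foliation such that $\Sigma$ is a round sphere or a
Euclidean space. Let $\gamma$ be a generic geodesic in a section $\iota_q$, with $\gamma(0)$ a regular point.
The Jacobi fields along $\gamma$ split symplectically into those tangent and those normal to the section, and the
holonomy fields form a Lagrangian subspace of the normal ones. We take
\begin{equation}\label{Lambda}
\Lambda=T_qQ\oplus\Lambda_\Sigma,
\end{equation}
where $\Lambda_\Sigma$ consists of the tangential Jacobi fields with $J'(0)=0$. The focal times of $T_qQ$ are the
times at which $\gamma$ crosses a wall $F$, with multiplicity $\dim E_F$. So the hypothesis of the lemma holds:
in the spherical case all focal times are periodic, and in the Euclidean case $W$ is crystallographic. By
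\eqref{Delta} we obtain in particular
\begin{equation}\label{DeltaPerp}
\delta J\perp\z(X)\quad\mbox{for all }J\in\Lambda .
\end{equation}

\section{Foliations with spherical sections}\label{SecSpherical}

Throughout this section, $\F$ is a polar foliation of $M$ such that $\Sigma$ is a round sphere of dimension
$k\ge2$. After scaling, $\Sigma$ is the unit sphere in $\R^{k+1}$. Each wall $F$ is a connected great
hypersphere, and we fix a unit vector $\alpha_F\in\R^{k+1}$ orthogonal to it.

\subsection{The metric along a section}

\begin{proposition}\label{MetricFormula}
All horizontal unit vectors lie in one adjoint orbit $\Or\subset\g$. For each $q\in Q$ there is an element
$R_q\in S^2T_qQ$, independent of $x$, such that
\begin{equation}\label{Metric}
P(x)^{-1}=R_q+\sum_F\frac{\Pi_F}{\la\alpha_F,x\ra^2}
\end{equation}
for all $x\in\Sigma$ outside the walls. Along every generic geodesic in the section $\iota_q$, with unit velocity
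$X$, the Killing fields in $\z'(X)$ agree with holonomy fields, and
\begin{equation}\label{Constant}
R_q=\sum_i\xi_i\otimes\xi_i
\end{equation}
for an orthonormal basis $(\xi_i)$ of $\z'(X)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a generic geodesic with unit velocity $X$. We may use any regular point of $\gamma$ as the
initial point in \eqref{Lambda}. Together, the resulting spaces $\Lambda$ span all variations of $\gamma$ through
horizontal unit speed geodesics given by (F2). By \eqref{DeltaPerp}, these variations move $X$ tangentially to
its adjoint orbit. Hence the invariant polynomials of $\g$ are constant on the set of horizontal unit vectors,
which is the image of the connected manifold $Q\times T^1\Sigma$. This proves the first assertion.

Let $\xi\in\z'(X)$. By Lemma~\ref{PartialFractions}, its tangential part along $\gamma$ has vanishing derivative
at every regular time. So it is a parallel Jacobi field on the sphere and therefore a multiple of $\gamma'$. It
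vanishes since $\xi\perp X$. Thus $\xi$ agrees along $\gamma$ with a holonomy field.

Now consider the component of \eqref{PF} in $S^2T_qQ$. If $\gamma$ crosses the wall $F$ at time $t_0$, then
$\la\alpha_F,\gamma(t)\ra=c\sin(t-t_0)$ with $c\ne0$, and the crossings occur at the times $t_0+\pi\Z$. At each
of them we have $\Pi_j=c^{-2}\Pi_F$. Since $\sum_{n\in\Z}(t-t_0-n\pi)^{-2}=\sin^{-2}(t-t_0)$, it follows that
$$
P(x)^{-1}-\sum_F\frac{\Pi_F}{\la\alpha_F,x\ra^2}=\sum_i\xi_i\otimes\xi_i
$$
for all regular points $x$ of $\gamma$. The left hand side depends only on $x$, and the right hand side only on
$\gamma$. Any two generic geodesics are met at regular points by a third one. So both sides are constant.
\end{proof}

Let $C_q\subseteq T_qQ$ be the image of $R_q$. Since $P(x)^{-1}$ is positive definite, we have
\begin{equation}\label{Generation}
T_qQ=C_q+\sum_FE_F .
\end{equation}
By \eqref{Constant}, the fields in $C_q$ agree along any generic geodesic exactly with the Killing fields in
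$\z'(X)$. In particular, $\delta$ vanishes on $C_q$. The fact that $C_q$ does not depend on the geodesic has the
following consequence.

\begin{proposition}\label{SameOrbit}
Let $x\in M$ correspond to a point $x_0\in\Sigma$ which lies on at most one wall. Then the orbit $Y_x=Z'(U)\cdot
x$ is the same for all unit vectors $U\in\nu_x$.
\end{proposition}

\begin{proof}
Fix a section $\iota_q$ with $\iota_q(x_0)=x$. We first compare vectors tangent to this section. Note that
$\z'(U)$ depends smoothly on $U\in\Or$.

Let $c$ be a generic unit speed geodesic of $\Sigma$ with $c(0)=x_0$. For $p\in Q$ put $\gamma_p=\iota_p\circ c$
and $X_p=\gamma_p'\in\Or$. For $\xi\in\g$, let $\hat\xi(p)\in C_p$ be the holonomy field which agrees along
$\gamma_p$ with the orthogonal projection of $\xi$ to $\z'(X_p)$. Then the $\hat\xi$ are smooth vector fields on
$Q$ which span $C_p$ at every point. Since $\delta$ vanishes on $C_p$, the vector $X_p$ is constant along their
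flows. Hence, for $\xi\in\z'(X_p)$, the flow of $\hat\xi$ moves $\gamma_p$ to the geodesics
$\exp(r\xi)\cdot\gamma_p$. It follows that
$$
Q_c=\{p\in Q\mid\gamma_p\in Z'(X_q)\cdot\gamma_q\}
$$
is an immersed submanifold with tangent spaces $C_p$, and that $p\mapsto\iota_p(x_0)$ is a submersion of $Q_c$
onto $Z'(X_q)\cdot x$.

Let $c^*$ be a second generic geodesic through $x_0$. The fields $\hat\xi$ defined by $c$ are tangent to
$Q_{c^*}$, and their flows starting at $q$ fill a neighborhood of $q$ in $Q_c$. So $Q_c$ and $Q_{c^*}$ agree near
$q$, and the two corresponding orbits through $x$ have an open piece in common. Being complete and analytic, they
coincide. Call this orbit $Y$.

Now let $U$ be any unit vector tangent to $\iota_q$ at $x$. The Killing fields in $\z'(U)$ are tangent to $Y$,
since this holds for a dense set of $U$. For the same reason, \eqref{Constant} shows that
$\sum_i(\xi_i)_x\otimes(\xi_i)_x$ is the value of $R_q$ at $x$, where $(\xi_i)$ is an orthonormal basis of
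$\z'(U)$. Hence the $(\xi_i)_x$ span $T_xY$. So $Z'(U)\cdot x$ is an open and complete submanifold of $Y$, and
therefore equal to $Y$.

If $x$ is regular, we are done. Otherwise, by (F3), all sections through $x$ contain the tangent space of the
wall. This space is non-zero because $k\ge2$. So all these sections yield the same orbit.
\end{proof}

For a symmetric space, the tangent space of $Y_x$ is the kernel of the Jacobi operator of $U$ on $U^\perp$.
Wiesendorf (\cite{wiesendorf}, Section~4) showed in codimension two that this kernel is independent of $U$, using
the Ricci equation.

\subsection{A lemma on roots}

Let $X\in\g$ be non-zero. We write
$$
\m=[\g,X]=\z(X)^\perp=\m_0\oplus\m_1,
$$
where $\m_0$ is the subspace of $\m$ annihilated by $\z'(X)$ and $\m_1$ is its orthogonal complement in $\m$. Both
are invariant under $\ad X$.

\begin{lemma}\label{Roots}
Either $\m_0=0$, or $\R X\oplus\m_0$ is a subalgebra isomorphic to $\su(2)$. If a $\z'(X)$-invariant subspace
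$\ee\subseteq\m_1$ is contained in no proper $\ad X$-invariant subspace of $\m_1$, then $2\dim\ee\ge\dim\m_1$.
\end{lemma}

\begin{proof}
Choose a maximal abelian subalgebra $\mathfrak t$ containing $X$ and regard the roots as vectors in $\mathfrak
t$. Then $\m\otimes\C$ is the sum of the root spaces of the roots which are not orthogonal to $X$. The subspace
$\mathfrak t\cap X^\perp$ is maximal abelian in $\z'(X)$, and two roots have the same restriction to it if and
only if they differ by a multiple of $X$. In particular, only a pair of roots proportional to $X$ can contribute
to $\m_0$. This proves the first assertion.

Consider an irreducible complex $\z'(X)$-module which occurs in $\m_1\otimes\C$. Looking at its highest weight,
we see that its multiplicity is at most the number of roots which are not orthogonal to $X$ and lie on a certain
line parallel to $X$. Three collinear roots lie in a root system of rank two, which must be of type ${\rm B}_2$
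or ${\rm G}_2$. In ${\rm B}_2$, the line contains exactly three roots and the middle one is orthogonal to it. So
the multiplicity is at most two, unless $X$ is proportional to a short root of an ideal of type ${\rm G}_2$. In
that case, the only module of higher multiplicity is the two-dimensional representation of the corresponding long
root subalgebra $\su(2)$. It has multiplicity four and is of quaternionic type.

Each isotypical component of $\m_1\otimes\C$ is invariant under $\ad X$, so by assumption it meets
$\ee\otimes\C$ non-trivially. A module of quaternionic type occurs in $\ee\otimes\C$ with even multiplicity.
Hence $\ee\otimes\C$ contains at least half of each isotypical component.
\end{proof}

\subsection{The fibration over a rank one space}

\begin{theorem}\label{Spherical}
Assume that $\F$ is reduced. Then either $L$ acts transitively on the unit sphere of $\el^\perp$, or $\el^\perp$
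is an ideal of $\g$ isomorphic to $\su(2)$. In both cases $M$ is isometric to a symmetric space of rank one, and
$\z'(U)\subseteq\g_x$ for every unit vector $U\in T_xM$.
\end{theorem}

\begin{proof}
After changing the base point, there is a generic horizontal geodesic $\gamma(t)=\exp(tX)\cdot o$ of unit speed.
Let $\m=\m_0\oplus\m_1$ be as above. The form $\Omega(U,U')=\la(\ad X)^{-1}U,U'\ra$ is symplectic on $\m$, and
the subspaces $\m_0$ and $\m_1$ are $\Omega$-orthogonal. The $\Omega$-orthogonal complement of $[\el,X]$ is
$$
\n=\m\cap\el^\perp .
$$
It contains $[\el,X]$ because $X\in\el^\perp$. Let $\ee$ be the largest $\z'(X)$-invariant subspace of
$[\el,X]\cap\m_1$, and let $\w$ be the smallest $\ad X$-invariant subspace containing $\m_0+\ee$.

\smallskip
{\em Step 1: For all $t$ we have $\nu_{\gamma(t)}\cap X^\perp\subseteq\w$.}
Let $x=\gamma(t)$ and let $U\in\nu_x$ be a unit vector orthogonal to $X$. The curve $U_r=\cos r\,X+\sin r\,U$
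lies in $\Or$, so $U\in\m$. Let $y\in Y_x$. By Proposition~\ref{SameOrbit}, the sum $\g_y+\z'(U_r)$ is the space
of all Killing fields which are tangent to $Y_x$ at $y$. In particular, it does not depend on $r$. So for small
$r$, any $\xi\in\z'(X)$ can be written as $\xi=\lambda_r+\xi_r$ with smooth curves $\lambda_r\in\g_y$ and
$\xi_r\in\z'(U_r)$ such that $\lambda_0=0$. Differentiating $[\xi,U_r]=[\lambda_r,U_r]$ at $r=0$ gives
$[\xi,U]\in[\g_y,X]$. Since $y\in Z'(X)\cdot x$ was arbitrary,
$$
[\z'(X),U]\subseteq\bigcap_{g\in Z'(X)}\Ad(g)[\g_x,X].
$$
The right hand side is $\z'(X)$-invariant. The module generated by the left hand side lies in $\m_1$ and contains
the $\m_1$-component of $U$. Hence this component lies in the largest invariant subspace of $[\g_x,X]\cap\m_1$,
which is $\Ad(\exp tX)\ee\subseteq\w$.

\smallskip
{\em Step 2: We have $\w=\m$.}
If $\zeta\in E_F$ and $\gamma$ crosses $F$ at time $t$, then $\delta\zeta=\zeta'(t)$ lies in $\nu_{\gamma(t)}\cap
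X^\perp$. So $\delta$ maps $T_qQ$ into $\w$, by \eqref{Generation} and Step~1. The Jacobi fields tangent to the
section are spanned by $\gamma'$, $t\gamma'$ and by fields orthogonal to $\gamma'$ which vanish somewhere. So
$\delta$ maps them into $\R X\oplus\w$.

Let $\xi\in\m$ be orthogonal to $\w$. By \eqref{Delta}, the restriction of $\xi$ to $\gamma$ is
$\omega$-orthogonal to all tangential Jacobi fields and to all holonomy fields. Hence it is itself a holonomy
field, and $[\xi,X]=\delta\xi\in\w$. But $[\xi,X]$ is also orthogonal to $\w$, since $\w$ is $\ad X$-invariant.
Thus $[\xi,X]=0$, and so $\xi=0$.

\smallskip
{\em Step 3: The subspace $\q=\R X\oplus\n$ of $\el^\perp$ is $L$-invariant.}
By Step~2 and Lemma~\ref{Roots}, the isotropic subspace $\ee$ of $\m_1$ is Lagrangian in $\m_1$. Taking
$\Omega$-orthogonal complements, we get
\begin{equation}\label{Chain}
\ee\subseteq[\el,X]\subseteq\n\subseteq\ee\oplus\m_0 .
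\end{equation}
Hence $\n=\ee\oplus(\n\cap\m_0)$, which is $\z'(X)$-invariant. Now $\q$ is the orthogonal complement of
$\el+\z'(X)$. We have $[\el,\q]\subseteq\el^\perp$ and
$$
\la[\el,\q],\z'(X)\ra=\la\el,[\q,\z'(X)]\ra\subseteq\la\el,\q\ra=0 .
$$
So $[\el,\q]\subseteq\q$.

\smallskip
{\em Step 4: Either $L$ is transitive on the unit sphere of $\q$, or $\q$ is an ideal isomorphic to $\su(2)$.}
If $[\el,X]=\n$, then the orbit $\Ad(L)X$ is open in the unit sphere of $\q$. This sphere is connected, since
$\q$ contains the tangent space of the section at $o$ by Proposition~\ref{SameOrbit}. So $L$ is transitive on it.

Otherwise, \eqref{Chain} and Lemma~\ref{Roots} show that $[\el,X]=\ee$ and $\n=\ee\oplus\m_0$, and that $\A=\R
X\oplus\m_0$ is a subalgebra isomorphic to $\su(2)$. It is the normal space at $X$ of the $L$-orbit in $\q$, so it
meets all $L$-orbits in $\q$. It meets them orthogonally because $[\A,\A]\perp\el$. Thus $\A$ is a section of a
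polar representation of $L$ on $\q$. As $\A$ commutes with $\z'(X)$, we have $\z'(A)=\z'(X)$ for all non-zero
$A\in\A$. Hence all these vectors have the same isotropy algebra $\el\cap\z'(X)$. But for a non-trivial polar
representation of a connected group, the singular vectors fill a hyperplane of the section, and here $\dim\A=3$.
So $L$ acts trivially on $\q$, and $\q=\A$. This subalgebra commutes with its orthogonal complement $\el+\z'(X)$,
so it is an ideal.

\smallskip
{\em Step 5: We have $\q=\el^\perp$.}
The unit sphere $S(\q)$ is open and closed in $\Or\cap\el^\perp$. Indeed, in the second case of Step~4 it is equal
to $\Or$. In the first case it is the orbit $\Ad(L)X$, and its tangent space at $X$ is $\n=T_X\Or\cap\el^\perp$,
so that $\Or\cap\el^\perp$ coincides with $S(\q)$ near $X$.

Let $\D$ be the $G$-invariant distribution on $M$ with $\D_o=\q$. It follows that its unit vectors form an open
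and closed subset of the set of all tangent vectors of $M$ which lie in $\Or$. The set of horizontal unit vectors
is connected and contains $\gamma'(0)$. So by Proposition~\ref{MetricFormula}, all horizontal vectors lie in
$\D$. Therefore $\q^\perp$ is contained in the Lie algebra of $K(\F)=L$, which proves the claim.

\smallskip
In the first case of Step~4, the space $M$ is now two-point homogeneous, hence a symmetric space of rank one
(\cite{wolf}, Section~8.12). In the second case it is a round three-sphere. Finally, $\z'(X)\subseteq\q^\perp=\el$.
The same follows for all unit vectors of $\el^\perp$, since they are conjugate to $X$ under $L$ in the first case
and under $\exp\q$, which centralizes $\el$, in the second.
\end{proof}

\section{Foliations with flat sections}\label{SecFlat}

We call a foliation {\em indecomposable} if it is not the product of two foliations of factors of positive
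dimension in a Riemannian splitting. We use the following known result.

\begin{theorem}[Ewert, Christ, Kollross]\label{Known}
An indecomposable hyperpolar foliation of codimension at least two of a simply connected symmetric space of
compact type consists of the orbits of a Hermann action.
\end{theorem}

\begin{proof}
The Coxeter group of the foliation is irreducible by \cite{ewert}. Hence the foliation is homogeneous by
\cite{christ}, see also \cite{gh}. Now apply Theorem~A of \cite{k17}.
\end{proof}

\begin{proposition}\label{Flat}
Let $\F$ be a reduced hyperpolar foliation of $M$. Then $(M,\F)$ is a product of foliations of the types {\rm
(ii)} and {\rm (iii)} in Theorem~\ref{ThmStructure}.
\end{proposition}

\begin{proof}
Let $\xi$ lie in the center of $\g$. By \eqref{DeltaPerp} and the density of generic geodesics, the number $\la
d\iota_q(v),\xi\ra$ is independent of $q\in Q$ for every $v\in T\Sigma$. If $v$ is a normal vector of a wall, then
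by (F3) we can change the sign of $d\iota_q(v)$ by varying $q$, so this number is zero. The tangential part of
$\xi$ is a bounded Killing field of the Euclidean space $\Sigma$, hence parallel. Since $W$ acts cocompactly, the
normals of the walls span all directions, and so the tangential part vanishes. Thus $\xi$ is orthogonal to all
horizontal vectors. As $\F$ is reduced, the center of $\g$ lies in $\el$. We may therefore assume that $G$ is
semisimple and simply connected.

By Proposition~\ref{Lifting}, the preimage of $\F$ in $G$ is hyperpolar. Write it as a product of indecomposable
foliations $\tilde\F_j$ of normal subgroups $G_j$. Since $\F$ is reduced, $\el$ consists of all left invariant
vector fields tangent to the leaves. Hence $L$ splits accordingly, and $(M,\F)$ is a product of foliations of the
spaces $G_j/L_j$. If $\tilde\F_j$ has only one leaf, then $G_j/L_j$ is a point. If it has codimension one, we are
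in case~(ii).

Assume the codimension is at least two. By Theorem~\ref{Known}, the leaves of $\tilde\F_j$ are the orbits of the
fixed point algebra $\uu$ of an involution $\sigma$ of $\g_j\oplus\g_j$, where the two summands act by left and
right translations. Let $\uu'\supseteq\uu$ be the algebra of all Killing fields of $G_j$ which are tangent to the
leaves. If $\uu'\neq\uu$, then $\uu'$ contains an irreducible $\uu$-submodule of the $(-1)$-eigenspace of
$\sigma$, and hence a simple ideal of $\g_j\oplus\g_j$. Then a simple factor of $G_j$ is tangent to the leaves,
which contradicts indecomposability. So $\uu'=\uu$ and $\el_j=\uu\cap(0\oplus\g_j)$.

The involution $\sigma$ permutes the simple ideals. Consider those simple ideals of $0\oplus\g_j$ which are mapped
into $0\oplus\g_j$. Then $\el_j$ is the fixed point set of $\sigma$ on their sum. Hence $G_j/L_j$ is a product of
irreducible symmetric spaces and of simple groups with biinvariant metrics, so it is a symmetric space. Now apply
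Theorem~\ref{Known} to the indecomposable factors of its foliation. None of them has only one leaf, since $\F$ is
reduced.
\end{proof}

\section{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{ThmStructure}]
Decompose $\Sigma$ as in Proposition~\ref{SectionSplits}. Write $\Sigma_{r+1}=N$ and let $W_{r+1}$ be the trivial
group. By (F4), the fibers of $M\to\Sigma_i/W_i$ form a polar foliation $\F^i$ with section $\Sigma_i$. Put
$B_i=G/K(\F^i)$, let $\pi_i\colon M\to B_i$ be the projection, and let $\D_i$ be its horizontal distribution. By
the description of $K(\F^i)$ in Section~\ref{SecPrelim}, the distribution $\D_i$ is spanned by the $G$-translates
of the vectors tangent to the factors $\Sigma_i$ of the sections.

The reduced foliation of $B_0$ is a product of foliations of the types (ii) and (iii) by
Proposition~\ref{Flat}. For $1\le i\le r$, the reduced foliation of $B_i$ is of type (iv) by
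Theorem~\ref{Spherical}. The foliation $\F^{r+1}$ has no singular leaves. Since $M$ is simply connected and
nonnegatively curved, Lemma~2.3 of \cite{lytchak} shows that $M=M'\times N$ is a Riemannian product and that the
leaves of $\F^{r+1}$ are the submanifolds $M'\times\{y\}$. The connected group $G$ preserves this splitting. Hence
$B_{r+1}=N$, with the foliation by points.

We claim that the distributions $\D_i$ are pairwise orthogonal. As they are $G$-invariant, it suffices to show for
$i\ge1$ and $j\neq i$ that $\D_i$ is orthogonal to every vector $Y\in T_xM$ tangent to the factor $\Sigma_j$ of a
section. This is clear for $i=r+1$. For $1\le i\le r$, let $X\in T_xM$ be a unit vector tangent to the factor
$\Sigma_i$ of the same section. The plane spanned by $X$ and $Y$ has zero curvature, so $Y\in\z'(X)$. By the last
assertion of Theorem~\ref{Spherical}, the vector $Y$ lies in the isotropy algebra of $\pi_i(x)$. Hence
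$Y\perp\D_i$, as claimed.

It follows that $\pi=(\pi_0,\ldots,\pi_{r+1})$ is an equivariant Riemannian submersion of $M$ onto the Riemannian
product of the $B_i$. This product is simply connected, so it is of the form $G/K$ with a closed connected
subgroup $K\supseteq L$. Finally, $\Sigma/W$ is the product of the spaces $\Sigma_i/W_i$. Therefore the leaves of
$\F$ are the preimages of the products of leaves in the $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSimple}]
We keep the notation of the previous proof. Assume first that $N$ is not a point, and write
$\el^\perp=\q'\oplus\q_N$ according to the splitting $M=M'\times N$. Mixed planes have zero curvature, so
$[\q',\q_N]=0$. Hence the subalgebra generated by $\q_N$ is an ideal which commutes with $\q'$. Since $\g$ is
simple, $\q'=0$, and $\F$ is the foliation by points. This was excluded.

So if $\F$ is not hyperpolar, then $r\ge1$. Let $K=K(\F^1)$. Since $\F^1$ has singular leaves and codimension at
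least two, we have $\dim G/K\ge3$. By Theorem~\ref{Spherical}, either $\g=\su(2)$ and $M$ is a round three-sphere,
or $K$ is transitive on the unit sphere of $\ka^\perp$. In the latter case, by the classification of two-point
homogeneous spaces \cite{wolf}, the pair $(G,K)$ is locally one of
\begin{gather*}
(\SO(n+1),\SO(n)),\quad({\rm F}_4,\Spin(9)),\quad({\rm G}_2,\SU(3)),\quad(\Spin(7),{\rm G}_2),\\
(\SU(n+1),\U(n)),\quad(\Sp(n+1),\Sp(n)\times\Sp(1)),
\end{gather*}
with $n\ge4$ in the orthogonal case and $n\ge2$ in the second row.

Let $X,Y\in\ka^\perp$ be orthonormal vectors as in Proposition~\ref{Lifting}, applied to $\F^1$. Let $\ka_1$ be
a simple ideal of $\ka$ which is transitive on the unit sphere of $\ka^\perp$. Then there is $\lambda\in\ka_1$
with $[\lambda,X]=Y$, and so $\la\lambda,[X,Y]\ra=1$. Thus $[X,Y]$ has a non-zero component in $\ka_1$, and
Proposition~\ref{Lifting} implies $\ka_1\subseteq\el$. For the pairs in the first row this gives $L=K$. For those
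in the second row it gives $\el\supseteq\su(n)$ or $\el\supseteq\mathfrak{sp}(n)$, respectively. So $L=K$, or
$G/L$ belongs to one of the three series in the theorem. The last assertion of the theorem is
Example~\ref{Examples}~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorMaximal}]
Each factor $M_i$ of positive dimension in Theorem~\ref{ThmStructure} is a simply connected homogeneous space of
$G$ onto which $M$ fibers equivariantly. Since $L$ is maximal, there is only one such factor, and it is equal to
$M$. The cases (i) and (ii) are excluded by assumption.
\end{proof}

\end{document}
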